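\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Correlation tensors of homogeneous and isotropic random fields without continuity or measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malyarenko and Ostoja-Starzewski described the correlation tensors of homogeneous and isotropic tensor-valued random fields on $\R^3$ that are mean-square continuous and whose symmetry group contains $-I$. We solve the same problem in every dimension, for every closed group of orthogonal matrices, assuming neither continuity nor measurability. Every such field is a countable sum of uncorrelated fields indexed by invariant subspaces, even if it is given only on a bounded body. All correlation tensors are measurable if and only if the identity component of the group fixes no nonzero vector. For the rotation group, the only possible discontinuity is a nugget.
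\end{abstract}

\tableofcontents

\section{Introduction}

The elasticity tensor of a random material may fluctuate on scales far below those on which it is observed. Its correlation tensor then jumps at the origin. In a fibrous material it may jump along a whole line. Such media lie outside the spectral theory of tensor random fields, which starts from mean-square continuity. In particular, they are not covered by the general result of Malyarenko and Ostoja-Starzewski \cite[Theorem~0]{MOS}, from which those authors derive the correlation structure of Hooke's law in all elasticity classes.

Homogeneity alone gives no regularity. The real part of any character of the additive group $\R^d$ is a correlation function, and most characters are not measurable. The question is how much of this pathology survives isotropy.

In this paper we answer the question for every closed subgroup $K$ of $\mathrm{O}(d)$. The pathology survives exactly in the directions fixed by the identity component of $K$. In the remaining directions the field splits into countably many uncorrelated parts, each continuous along an invariant subspace and uncorrelated across it (Theorem~\ref{th:1}). The splitting holds on any open body. On the whole space it gives the general form of the correlation tensor and the spectral expansion of the field (Theorem~\ref{th:2}). We then specialise to elasticity (Theorems~\ref{th:3} and~\ref{th:4}), and show that automatic regularity stops at order two (Theorem~\ref{th:5}).

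\section{The formulation of the problem}

Let $E=\R^d$, let $K$ be a closed subgroup of $\mathrm{O}(d)$, and let $U$ be a continuous orthogonal representation of $K$ in a real finite-dimensional space $\V\neq\{0\}$. A \emph{body} is a nonempty open set $\B\subseteq E$. By a \emph{random field} we mean any family $\C(x)$, $x\in\B$, of elements of $L^2(\Omega;\V)$. Nothing is assumed about its dependence on $x$.

The field is \emph{homogeneous} if its mean $\mathsf{m}$ is constant and
\[
\Ex[(\C(x)-\mathsf{m})(\C(y)-\mathsf{m})^{\top}]=R(x-y)
\]
for a function $R$ on $\B-\B$, the \emph{correlation tensor}. It is also \emph{isotropic} if, for all $g\in K$,
\begin{equation}\label{eq:iso}
U(g)\mathsf{m}=\mathsf{m},\qquad R(gz)=U(g)R(z)U(g)^{\top}\quad\text{whenever } z,gz\in\B-\B.
\end{equation}
The mean is thus an arbitrary fixed vector of $U$. Our problem is to \textbf{describe all correlation tensors $R$ and to find the spectral expansion of the field}.

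Suppose first that $\B=E$ and that $R$ is continuous. For $d=3$ and $-I\in K$ the answer is \cite[Theorem~0]{MOS}. Other groups and dimensions are treated in the survey \cite{MOS2}. In coordinate-free form,
\begin{equation}\label{eq:cont}
R(z)=\int_E\mathrm{e}^{\mathrm{i}(p,z)}\,\mathrm{d}F(p),
\end{equation}
where $F$ is a finite measure whose values are nonnegative-definite Hermitian operators, with $F(gA)=U(g)F(A)U(g)^{\top}$ and $F(-A)=\overline{F(A)}$.

Without continuity, the classical results concern $\V=\R$, $K=\mathrm{O}(d)$ and $d\geq2$. Schoenberg \cite{Sch} conjectured that a radial positive-definite function can be discontinuous only at the origin. Crum \cite{Crum} proved this for \emph{measurable} functions. Gneiting and Sasv\'ari \cite{GS} formulated the result as a splitting into a continuous part and a nugget, and treated measurable functions on a ball.

\begin{remark}
Removing measurability for scalar functions on the whole plane is closely connected with recent work that passes from arbitrary to measurable colourings of distance graphs, see Davies \cite{Dav}. From memory, Proposition~\ref{pr:1} below for the field of algebraic numbers, and the plan of proving it by Furstenberg--Zimmer theory, come from an OpenAI preprint on the chromatic number of the plane. We have not checked this attribution against a text, so we include a full proof. We claim no priority for that proposition or for the scalar radial case on the whole space. Our contribution is the passage to bounded bodies and to arbitrary compact groups, and the resulting description of tensor fields.
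\end{remark}

\section{A general result}\label{sec:general}

We sort the fluctuations of a field by the subspaces along which they are continuous. The first step is a local form of the splitting of de Leeuw and Glicksberg \cite{dLG}.

For later use, let $\Lambda$ be an additive subgroup of $E$ that meets $\B$, and consider centred fields indexed by $\B\cap\Lambda$. Call a family of them \emph{jointly homogeneous} if $\Ex[Y(x)Y'(y)^{\top}]$ depends only on $x-y$ for any two members $Y$, $Y'$. By Zorn's lemma, a given centred homogeneous field lies in a maximal such family $\mathcal{H}$. By maximality, $\mathcal{H}$ is a Hilbert space with the norm $\|Y\|^2=\Ex|Y(x)|^2$.

Let $W$ be a subgroup of $\Lambda$. An \emph{averaging sequence} in $W$ is a sequence of finitely supported probability measures $\nu_n$ on $W$ whose supports shrink to $0$. Put
\[
Y_{\nu}(x)=\int Y(x+h)\,\mathrm{d}\nu(h).
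\]
This is defined when the support of $\nu$ is close enough to $0$. If $\varphi$ is the trace of the correlation tensor of $Y$, then
$\|Y_\nu\|^2=\iint\varphi(h-h')\,\mathrm{d}\nu(h)\,\mathrm{d}\nu(h')$, whatever the point $x$. We say that $Y$ is \emph{continuous along} $W$ if $\varphi(h)\to\varphi(0)$ as $h\to0$ in $W$. We say that it is \emph{wild along} $W$ if $\|Y_{\nu_n}\|\to0$ for some averaging sequence in $W$. The fields continuous along $W$ form a closed subspace of $\mathcal{H}$. Let $P_W$ be the orthogonal projection onto it.

\begin{lemma}\label{le:split}
\textup{(a)} If $Y\in\mathcal{H}$ is wild along $W$ and $Y'\in\mathcal{H}$ is continuous along $W$, then $\Ex[Y(x)Y'(y)^{\top}]=0$ for all $x$, $y$.

\textup{(b)} For each $Y\in\mathcal{H}$ there are averaging sequences in $W$ that minimise $\lim\|Y_{\nu_n}\|$. For each of them $Y_{\nu_n}(x)\to(P_WY)(x)$ in mean square. The field $Y-P_WY$ is wild along $W$.

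\textup{(c)} If every small element of $W+W'$ is a sum of small elements of $W$ and $W'$, then $P_WP_{W'}=P_{W+W'}$.
\end{lemma}

\begin{proof}
(a) As $h\to0$ in $W$,
\[
\Ex[Y(x+h)Y'(y)^{\top}]=\Ex[Y(x)Y'(y-h)^{\top}]\to\Ex[Y(x)Y'(y)^{\top}].
\]
Integrate against $\nu_n$.

(b) A diagonal argument gives a minimising sequence. If $\nu_n$ and $\nu'_n$ are minimising, the parallelogram law, applied with $(\nu_n+\nu_n')/2$, shows that $\|Y_{\nu_n}-Y_{\nu'_n}\|\to0$. Subsequences are minimising too. Hence $Y_{\nu_n}(x)$ has a limit $Y'(x)$ that does not depend on the sequence, and $Y'\in\mathcal{H}$ by maximality.

If $h_n\to0$ in $W$, the translates of $\nu_n$ by $h_n$ are minimising, so $Y_{\nu_n}(x+h_n)\to Y'(x)$. By homogeneity, $Y_{\nu_n}(x+h_n)-Y'(x+h_n)\to0$. Thus $Y'$ is continuous along $W$. It follows that $(Y-Y')_{\nu_n}\to0$, and $Y'=P_WY$ by (a).

(c) Averaging does not increase mean-square increments. Hence $P_WP_{W'}Y$ is continuous along both $W$ and $W'$, and so along their sum. This gives $P_WP_{W'}=P_{W+W'}P_WP_{W'}=P_{W+W'}$.
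\end{proof}

In particular, $Y$ is wild along $W$ if and only if $P_WY=0$.

Now take $\Lambda=E$, and let $\mathcal{H}$ contain $\C-\mathsf{m}$, where $\C$ is homogeneous and isotropic. Let $K^0$ be the identity component of $K$. Put
\[
E_0=\{\,x\in E\colon gx=x\text{ for all }g\in K^0\,\},\qquad E_1=E_0^{\perp}.
\]
Both spaces are $K$-invariant. Let $\mathcal{W}$ be the set of all $K^0$-invariant linear subspaces of $E_1$.

For any linear subspace $W\subseteq E_1$, let $\mathcal{H}_W$ consist of the fields that are continuous along $W$ and wild along every subspace of $E_1$ not contained in $W$. By Lemma~\ref{le:split}(a), fields from different spaces $\mathcal{H}_W$ are uncorrelated. Downward induction on $\dim W$ gives
\begin{equation}\label{eq:sum}
P_W\mathcal{H}=\bigoplus_{W\subseteq W'\subseteq E_1}\mathcal{H}_{W'}.
\end{equation}
Indeed, let $Y\in P_W\mathcal{H}$ be orthogonal to all $\mathcal{H}_{W'}$ with $W'\supsetneq W$. For a subspace $L\subseteq E_1$ with $L\not\subseteq W$, the induction hypothesis gives $P_LY=P_{L+W}Y=0$. So $Y\in\mathcal{H}_W$.

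Taking $W=\{0\}$ in \eqref{eq:sum}, we get $\C-\mathsf{m}=\sum_W\C_W$ with $\C_W\in\mathcal{H}_W$. Let $R_W$ be the correlation tensor of $\C_W$. By Lemma~\ref{le:split},
\[
\sum_{W'\supseteq W}R_{W'}(z)=\lim_{n\to\infty}\int R(z+h)\,\mathrm{d}\nu_n(h)
\]
for a minimising sequence in $W$. Since $\tr R$ is $K$-invariant near $0$, each $g\in K$ carries this sequence to a minimising sequence in $gW$. Another downward induction yields
\begin{equation}\label{eq:equiv}
R_{gW}(gz)=U(g)R_W(z)U(g)^{\top}\quad\text{whenever } z,gz\in\B-\B.
\end{equation}
In particular, $\|\C_{gW}\|=\|\C_W\|$. These norms are square-summable, so $W$ has a finite $K$-orbit whenever $\C_W\neq0$. As $K^0$ is connected, such a $W$ belongs to $\mathcal{W}$.

This proves the following theorem apart from (ii), which is its substance.

\begin{theorem}\label{th:1}
Every homogeneous and isotropic random field on a body $\B$ has the form
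\[
\C(x)=\mathsf{m}+\sum_{W\in\mathcal{W}}\C_W(x),
\]
where countably many terms are nonzero and the series converges in mean square. The fields $\C_W$ are centred, homogeneous and mutually uncorrelated. Their correlation tensors satisfy \eqref{eq:equiv}, and
\begin{itemize}
\item[\textup{(i)}] $\C_W$ is continuous along $W$;
\item[\textup{(ii)}] $R_W(z)=0$ for $z\notin E_0+W$.
\end{itemize}
In particular, $R$ is a Borel function if $E_0=\{0\}$.
\end{theorem}

To pass to spectral expansions we enlarge the wavenumber domain. Let $bE_0$ be the compact group of all characters of $E_0$, continuous or not. For $W\in\mathcal{W}$ put $\Gamma_W=bE_0\times W$, and regard $\gamma=(\chi,p)\in\Gamma_W$ as the function
\[
\gamma(x_0+x_1)=
\begin{cases}
\chi(x_0)\mathrm{e}^{\mathrm{i}(p,x_1)}, & \text{if }x_1\in W,\\
0, & \text{otherwise},
\end{cases}
\qquad x_0\in E_0,\quad x_1\in E_1.
\]
Let $\Gamma$ be the topological sum of the spaces $\Gamma_W$. Complex conjugation acts on $\Gamma$, and so does $K$, by $g\gamma=\gamma\circ g^{-1}$. Write $x^W$ for the orthogonal projection of $x$ onto $(E_0+W)^{\perp}$.

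\begin{theorem}\label{th:2}
Let $\B=E$. The formula
\begin{equation}\label{eq:main}
R(z)=\int_{\Gamma}\gamma(z)\,\mathrm{d}F(\gamma)
\end{equation}
is a bijection between the correlation tensors of homogeneous and isotropic random fields and the finite Radon measures $F$ on $\Gamma$, with nonnegative-definite Hermitian values, that satisfy
\begin{equation}\label{eq:F}
F(gA)=U(g)F(A)U(g)^{\top},\qquad F(\{\,\overline{\gamma}\colon\gamma\in A\,\})=\overline{F(A)}.
\end{equation}
The field has the spectral expansion
\begin{equation}\label{eq:exp}
\C(x)=\mathsf{m}+\sum_{W\in\mathcal{W}}\int_{\Gamma_W}\gamma(x-x^W)\,\mathrm{d}Z_{W,x^W}(\gamma).
\end{equation}
Here $Z_{W,y}$, for $W\in\mathcal{W}$ and $y\in(E_0+W)^{\perp}$, are mutually uncorrelated centred orthogonal random measures on $\Gamma_W$ with control measure $F|_{\Gamma_W}$.
\end{theorem}

Equation~\eqref{eq:cont}, and with it \cite[Theorem~0]{MOS}, is the case in which $F$ is carried by the continuous characters in $\Gamma_{E_1}$. Averaging over $K$ and over conjugation removes the constraints \eqref{eq:F}. The general correlation tensor is therefore
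\begin{equation}\label{eq:free}
R(z)=\RE\int_{\Gamma}\int_K\gamma(g^{-1}z)\,U(g)f(\gamma)U(g)^{\top}\,\mathrm{d}g\,\mathrm{d}\Phi(\gamma),
\end{equation}
where $\Phi$ is any finite Radon measure on $\Gamma$, and $f$ is any measurable function whose values are nonnegative-definite Hermitian operators of unit trace.

\section{Preliminary calculations}

\subsection{Wild functions on a countable plane}

Let $\F\subset\CC$ be a countable algebraically closed field that is stable under complex conjugation. Put $\F_{\R}=\F\cap\R$ and $G=\{\,u\in\F\colon|u|=1\,\}$. The group $G$ is infinite and divisible.

Let $D$ be an open disc centred at $0$, or the whole plane. By a \emph{radial function} we mean the correlation function $\varphi$ of a real centred homogeneous field on $D\cap\F$, such that $\varphi(0)=1$ and $\varphi(x)$ depends only on $|x|$. We call $\varphi$ \emph{wild} if the field is wild along $\F$.

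Let $X$ be the compact metrisable group of all characters of $(\F,+)$. The characters that are continuous in the Euclidean topology form a $\sigma$-compact subgroup $X_c$. For $D=\CC$, the radial functions are the Fourier transforms $\hat{\mu}(a)=\int\chi(a)\,\mathrm{d}\mu(\chi)$ of the $G$-invariant probability measures on $X$. Moreover,
\begin{equation}\label{eq:wild}
\hat{\mu}\text{ is wild}\quad\Longleftrightarrow\quad\mu(X_c)=0.
\end{equation}
Indeed, $\liminf\int|\hat{\nu}_n|^2\,\mathrm{d}\mu\geq\mu(X_c)$ for every averaging sequence. Conversely, suppose that $\hat\mu$ is not wild. By Lemma~\ref{le:split} it is a sum of two positive-definite functions, one of them nonzero and continuous. That one extends continuously to $\CC$, so its measure is carried by $X_c$ by Bochner's theorem.

Choose a F{\o}lner sequence in the group $\F_{\R}/\mathbb{Z}$. Represent its terms by subsets of $[0,1)$, and let $\lambda_l$ be the uniform probability measures on them. These measures become equidistributed in $\R/\mathbb{Z}$, because each weak limit is invariant under a dense subgroup. Hence, in the total variation norm on $\R$,
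\begin{equation}\label{eq:folner}
\limsup_{l\to\infty}\|\lambda_l*\delta_h-\lambda_l\|\leq2|h|,\qquad h\in\F_{\R}.
\end{equation}

\begin{lemma}\label{le:poly}
Let $\varphi$ be a wild radial function. If $p\in\F_{\R}[s]$ is nonconstant and $p([0,1])\subset D$, then $\int\varphi(p(s))\,\mathrm{d}\lambda_l(s)\to0$.
\end{lemma}

\begin{proof}
Let $Y$ be the field. For distinct lines $\ell$, $\ell'$ of the form $u\F_{\R}$, $u\in G$, Lemma~\ref{le:split}(c) gives $P_{\ell}P_{\ell'}Y=P_{\F}Y=0$. So the infinitely many projections $P_{\ell}Y$ are orthogonal. They have equal norms, hence they vanish. Thus $Y$ is wild along $\F_{\R}$.

We show by induction on $\deg p$ that $I_l=\int Y(p(s))\,\mathrm{d}\lambda_l(s)$ tends to $0$ in mean square. Pairing with $Y(0)$ then proves the lemma. Let $r$ be small, and let $\nu$ be a finitely supported probability measure on $\F_{\R}\cap[-r,r]$. By \eqref{eq:folner} and the Cauchy--Schwarz inequality, $\limsup\|I_l\|$ is at most
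\[
2r+\limsup_{l\to\infty}\Bigl(\iiint\varphi\bigl(p(s+h)-p(s+h')\bigr)\,\mathrm{d}\lambda_l(s)\,\mathrm{d}\nu(h)\,\mathrm{d}\nu(h')\Bigr)^{1/2}.
\]
If $p$ is linear, wildness along $\F_{\R}$ lets us make the second term arbitrarily small. Otherwise, take $\nu$ uniform on $N$ points. For $h\neq h'$ the polynomial $p(s+h)-p(s+h')$ has degree $\deg p-1\geq1$ and maps $[0,1]$ into $D$. The bound is then $2r+N^{-1/2}$.
\end{proof}

The next estimate is uniform and passes to limits. This is what lets us treat bounded bodies.

\begin{lemma}\label{le:gap}
Let $\varphi_n$ be wild radial functions for discs $D_n$ whose radii are infinite or tend to infinity. Suppose that $\varphi_n\to\hat{\mu}$ pointwise on $\F$. Then
\begin{equation}\label{eq:gap}
\mu\{\,\chi\colon|\chi(a)-1|<\varepsilon\,\}\leq\sqrt{\varepsilon},\qquad a\in\F\setminus\{0\},\quad0<\varepsilon<1.
\end{equation}
Consequently, $\hat{\mu}$ is wild.
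\end{lemma}

\begin{proof}
For $s\in\F_{\R}\cap[0,1)$ choose $t=t(s)\in G$ with $t+t^{-1}=s$. For $j\geq1$ we have $t^j+t^{-j}=p_j(s)$, where $p_j$ is an integer polynomial of degree $j$. Hence
\begin{equation}\label{eq:cheb}
|t^{2i}+t^{2j}|=|p_{|i-j|}(s)|,\qquad i\neq j.
\end{equation}
Fix $M\geq2$. Taking limits along a free ultrafilter, define
\[
\Psi(k)=\lim_{n}\lim_{l}\int\varphi_n\Bigl(a\sum_{j=1}^Mk_jt(s)^{2j}\Bigr)\,\mathrm{d}\lambda_l(s),\qquad k\in\mathbb{Z}^M.
\]
For $k$ in a given finite set, the arguments lie in $D_n$ for all $s$ once $n$ is large. So $\Psi$ is positive-definite, and $\Psi(k)=\Ex\prod_j\zeta_j^{k_j}$ for some random points $\zeta_1,\dots,\zeta_M$ of the unit circle.

Since $\Psi(ke_j)=\hat{\mu}(ka)$ for $k\in\mathbb{Z}$, each $\zeta_j$ has the law of $\chi(a)$ under $\mu$. By \eqref{eq:cheb} and Lemma~\ref{le:poly}, $\Psi(k(e_i+e_j))=0$ for $i\neq j$ and $k\neq0$. So $\zeta_i\zeta_j$ is uniformly distributed.

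Let $\delta$ be the left-hand side of \eqref{eq:gap}. Each event $|\zeta_j-1|<\varepsilon$ has probability $\delta$. Two of them together imply $|\zeta_i\zeta_j-1|<2\varepsilon$, which has probability $(2/\pi)\arcsin\varepsilon\leq\varepsilon$. Comparing the first two moments of the number of these events, we obtain $M^2\delta^2\leq M\delta+M^2\varepsilon$. Letting $M\to\infty$ proves \eqref{eq:gap}.

Finally, $\chi(1/k)\to1$ for $\chi\in X_c$. By Fatou's lemma, $\mu(X_c)\leq\sqrt{\varepsilon}$ for every $\varepsilon$.
\end{proof}

\subsection{Rigidity in the plane}

Let $\mu$ be an ergodic $G$-invariant probability measure on $X$. Put $f_a(\chi)=\chi(a)$. The group $G$ acts on $L^2(\mu)$ by operators $S_u$ with $S_uf_a=f_{ua}$. The symbol $\Av_u$ denotes the average over a term of a F{\o}lner sequence in $G$, and limits of averages are taken along that sequence. By divisibility, the action $u\mapsto S_{u^k}$ is ergodic for each integer $k\neq0$.

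A \emph{factor} is a $G$-invariant sub-$\sigma$-field $\Y$, and $\mu\times_{\Y}\mu$ is the relatively independent square over it. We use the Furstenberg--Zimmer theorem \cite{Fur,Zim}, see also \cite[Chapter~9]{Gla}, in the following form. \emph{If $\mu\times_{\Y}\mu$ is not ergodic, there is a strictly larger factor $\Y'$ that is an isometric extension of $\Y$.} This means that $\Y'$ is a skew product over $\Y$ whose fibre is a compact homogeneous metric space with its invariant probability measure, and that $G$ maps fibres to fibres isometrically.

The next lemma is Furstenberg's argument for multiple averages \cite{Fur}, written out for $G$.

\begin{lemma}\label{le:mult}
Suppose that $\mu\times_{\Y}\mu$ is ergodic. For distinct nonzero integers $k_1,\dots,k_n$ and bounded functions $\phi_1,\dots,\phi_n$,
\[
\Av_u\Bigl(\prod_jS_{u^{k_j}}\phi_j-\prod_jS_{u^{k_j}}\Ex[\phi_j\mid\Y]\Bigr)\to0\quad\text{in }L^2(\mu).
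\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By multilinearity, it suffices to prove that $\Av_uw_u\to0$, where $w_u=\prod_jS_{u^{k_j}}\phi_j$, all $|\phi_j|\leq1$, and $\Ex[\phi_1\mid\Y]=0$. For a finite set $H\subset G$, van der Corput's inequality gives
\[
\limsup\|\Av_uw_u\|^2\leq\frac{1}{|H|^2}\sum_{h,h'\in H}\limsup|\Av_u\langle w_{uh},w_{uh'}\rangle|.
\]
Put $\psi_j=S_{h^{k_j}}\phi_j\cdot\overline{S_{(h')^{k_j}}\phi_j}$. Then
\[
\langle w_{uh},w_{uh'}\rangle=\int\psi_1\prod_{j\geq2}S_{u^{k_j-k_1}}\psi_j\,\mathrm{d}\mu.
\]
By the induction hypothesis, the term indexed by $(h,h')$ is at most $\|\Ex[\psi_1\mid\Y]\|$. The mean of the squares of these bounds equals
\[
\Bigl\|\frac{1}{|H|}\sum_{h\in H}S_{h^{k_1}}\phi_1\otimes\overline{S_{h^{k_1}}\phi_1}\Bigr\|^2_{L^2(\mu\times_{\Y}\mu)}.
\]
As $H$ runs through a F{\o}lner sequence, this tends to $\|\Ex[\phi_1\mid\Y]\|^4=0$ by the mean ergodic theorem.
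\end{proof}

\begin{proposition}\label{pr:1}
If $\mu$ is a $G$-invariant probability measure on $X$ with $\mu(X_c)=0$, then $\hat{\mu}(a)=0$ for all $a\neq0$.
\end{proposition}

\begin{proof}
By ergodic decomposition we may assume that $\mu$ is ergodic. For a factor $\Y$ put
\[
\varphi_{\Y}(a)=\|\Ex[f_a\mid\Y]\|^2.
\]
This is the Fourier transform of the law of $\chi/\chi'$ under $\mu\times_{\Y}\mu$, so it is a radial function.

\emph{Step 1: there is a factor $\Y$ such that $\varphi_{\Y}$ is wild and $\mu\times_{\Y}\mu$ is ergodic.}
A coset $\chi X_c$ of positive measure has a finite $G$-orbit. Since $G$ is divisible, the coset is fixed by $G$, and in particular by $-1$. Then $x\mapsto\chi(2x)$ is continuous, so the coset is $X_c$. Hence all cosets are null. By \eqref{eq:wild}, $\varphi_{\Y}$ is wild for the trivial factor.

By separability, martingale convergence and Lemma~\ref{le:gap}, wildness passes to the factor generated by a chain. So there is a maximal factor $\Y$ with $\varphi_{\Y}$ wild.

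Suppose that $\mu\times_{\Y}\mu$ is not ergodic, and let $\Y'$ be a strictly larger isometric extension. Condition $\mu\times_{\Y}\mu$ on the event that the two fibre coordinates are at distance less than $\varepsilon$. This event is invariant and has positive probability. So the conditional law of $\chi/\chi'$ is invariant and gives no mass to $X_c$. Its Fourier transform at $a$ is $\langle M_{\varepsilon}\phi,\phi\rangle$, where $\phi=\Ex[f_a\mid\Y']$ and $M_{\varepsilon}$ averages over $\varepsilon$-balls in the fibre. As $\varepsilon\to0$, this tends to $\varphi_{\Y'}(a)$. By Lemma~\ref{le:gap}, $\varphi_{\Y'}$ is wild, contrary to maximality.

\emph{Step 2: a binomial and a long polynomial of the same modulus.}
Suppose that $\hat{\mu}(a)\neq0$ for some $a\neq0$. Since $\Av_u\hat{\mu}(a-ua)\to\hat{\mu}(a)^2$, there is $b\in\F$ with $\hat{\mu}(b)\neq0$ and $|b|\notin\{0,|a|\}$. Put $c=\hat{\mu}(a)\hat{\mu}(b)\neq0$.

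Given $n\geq2$, choose $z\in\F$ with $z^n=-a/b$. Then $|z|\notin\{0,1\}$. In the factorisation
\[
a+bu^n=b(u-z)\sum_{j=0}^{n-1}z^{n-1-j}u^j
\]
replace $u-z$ by $1-\overline{z}u$. For $|u|=1$ this does not change the modulus. The new polynomial $\sum_{j=0}^na_ju^j$ has the coefficients
\[
a_0=bz^{n-1},\qquad a_j=bz^{n-1-j}(1-|z|^2)\quad(0<j<n),\qquad a_n=-b\overline{z},
\]
all of them nonzero. As $\hat\mu$ is radial,
\[
\Av_u\int\prod_{j=0}^nS_{u^j}f_{a_j}\,\mathrm{d}\mu=\Av_u\hat{\mu}(a+bu^n)\to c.
\]

\emph{Step 3: the contradiction.}
Put $q_j=1-|\Ex[f_{a_j}\mid\Y]|\in[0,1]$ and $T_u=\sum_{j=0}^nS_{u^j}q_j$. By Lemma~\ref{le:mult} and the inequality $1-q\leq\mathrm{e}^{-q}$,
\[
|c|\leq\liminf\Av_u\int\mathrm{e}^{-T_u}\,\mathrm{d}\mu.
\]
Regard $T_u(\chi)$ as a random variable, with $u$ uniform on a F{\o}lner set. Its mean is $\tau=\sum_j\int q_j\,\mathrm{d}\mu$. By the mean ergodic theorem its summands are asymptotically uncorrelated, so its limiting variance is at most $\tau$. If $\tau>0$, Chebyshev's inequality gives
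\[
|c|\leq\mathrm{e}^{-\tau/2}+4/\tau\leq6/\tau.
\]
Thus $\tau\leq6/|c|$ for every $n$, and some $j$ satisfies $\int q_j\,\mathrm{d}\mu\leq6/(n|c|)$.

Letting $n\to\infty$, we see that $\varphi_{\Y}$ takes values arbitrarily close to $1$ at nonzero points. But $\varphi_{\Y}$ is wild, so its measure satisfies \eqref{eq:gap}, by Lemma~\ref{le:gap} for a constant sequence. With $\varepsilon=1/4$ this bounds $\varphi_{\Y}$ away from $1$ outside the origin, a contradiction.
\end{proof}

\begin{lemma}\label{le:disc}
Let $\varphi$ be the correlation function of a real centred homogeneous field on a disc in $\CC$. Suppose that $\varphi(x)$ depends only on $|x|$ and that the field is wild along $\CC$. Then $\varphi(x)\to0$ as $x\to0$, $x\neq0$.
\end{lemma}

\begin{proof}
We may assume that $\varphi(0)=1$. Suppose that $r_n\downarrow0$ and $|\varphi(r_n)|\geq\varepsilon>0$. Choose $\F$ to contain all $r_n$ and the supports of an averaging sequence that exhibits wildness. The functions $\varphi(r_nx)$, $x\in\F$, are wild radial functions for discs whose radii tend to infinity. A subsequence converges pointwise to some $\hat{\mu}$, which is wild by Lemma~\ref{le:gap}. Since $|\hat{\mu}(1)|\geq\varepsilon$, this contradicts Proposition~\ref{pr:1}.
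\end{proof}

\subsection{Rotations with several frequencies}

A circle subgroup of $K$ usually rotates several planes at different speeds, and Step~2 above then does not apply. We reduce the number of planes by summing over one of them. Let the circle act on $\CC^m$ by
\begin{equation}\label{eq:circle}
(z_1,\dots,z_m)\mapsto(\mathrm{e}^{\mathrm{i}k_1t}z_1,\dots,\mathrm{e}^{\mathrm{i}k_mt}z_m),
\end{equation}
where the $k_j$ are distinct positive integers. Write the points as $(\alpha,b)\in\CC\times\CC^{m-1}$.

\begin{lemma}\label{le:several}
Assume that every real invariant positive-definite function on the factor $\CC^{m-1}$ is Borel. Let $\varphi$ be a real invariant positive-definite function on $\CC^m$ with $\varphi(0)=1$ and $\varphi(\alpha,0)=0$ for $\alpha\neq0$. Then $\varphi(1,\dots,1)=0$.
\end{lemma}

\begin{proof}
Write $\varphi(x-y)=\langle v_x,v_y\rangle$ with unit vectors $v_x$ in a Hilbert space. The vectors $v_{(\alpha,0)}$ are orthonormal, so $\sum_{\alpha}\varphi(\alpha,b)^2\leq1$ for every $b$. For $n=0,1,2,\dots$ put
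\[
\Psi_n(\alpha,b)=\varphi(\alpha,b)^2\mathrm{e}^{-n|\alpha|^2},\qquad\Phi_n(b)=\sum_{\alpha\in\CC}\Psi_n(\alpha,b).
\]
The function $\Psi_n$ is positive-definite. So is $\Phi_n$, being the pointwise limit of
$|A|^{-1}\sum_{\alpha,\alpha'\in A}\Psi_n(\alpha-\alpha',b)$
along a F{\o}lner net of finite sets $A$ in the discrete group $\CC$. It is also invariant, hence Borel.

The numbers $\Phi_n(b)$ are the moments of the measure
\[
\kappa_b=\sum_{\alpha\in\CC}\varphi(\alpha,b)^2\,\delta_{\exp(-|\alpha|^2)}
\]
on $[0,1]$. By the Weierstrass theorem, $b\mapsto\kappa_b$ is a Borel kernel. Therefore
\[
N=\{\,(\alpha,b)\colon\kappa_b(\{\exp(-|\alpha|^2)\})>0\,\}
\]
is a Borel set. Each of its $b$-sections is a countable union of circles, so it is Lebesgue null. The function $\varphi$ vanishes outside $N$.

We finish with a variant of Crum's averaging argument. Let $\sigma_0$ be the invariant probability measure on the orbit of $(1,\dots,1)$. Let $\sigma_{n+1}$ be the law of the difference of two independent points with law $\sigma_n$. Since the $k_j$ are distinct and positive, the tangent vectors to the orbit span $\CC^m$ over $\R$. For large $n$, the measure $\sigma_n$ is thus the image of the Haar measure of a torus under an analytic map that has full rank somewhere, hence almost everywhere. So $\sigma_n$ is absolutely continuous, and $\varphi=0$ almost everywhere with respect to it.

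This last property descends from $\sigma_{n+1}$ to $\sigma_n$. Indeed, suppose that it holds for $\sigma_{n+1}$. By Fubini's theorem, for $\sigma_n$-almost every $x$ we have $\varphi(y-x)=0$ for $\sigma_n$-almost every $y$. If the set $\{|\varphi|>\varepsilon\}$ were not contained in a $\sigma_n$-null set, we could choose in it, one after another, points $x_1,x_2,\dots$ with $\varphi(x_i-x_j)=0$ for $i\neq j$. Bessel's inequality for $v_0$ forbids this.

Hence $\varphi=0$ at $\sigma_0$-almost every point. As $\varphi$ is constant on the orbit, the lemma follows.
\end{proof}

\section{The results}

For $d=3$ the group $K^0$ is $\mathrm{SO}(3)$, the group of rotations about an axis, or trivial. In the last case $E_0=E$, and Theorem~\ref{th:2} just allows arbitrary characters in place of plane waves. The other two cases contain the groups denoted by $K_2$, $K_{16}$ and $K_4$, $K_{14}$ in \cite{MOS}.

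\subsection{The triclinic and isotropic classes}

\begin{theorem}[Only a nugget can appear]\label{th:3}
Let $d\geq2$ and let $K^0$ act irreducibly on $E$; for example, let $K\supseteq\mathrm{SO}(d)$. A homogeneous and isotropic field on any body is the sum of two uncorrelated homogeneous and isotropic fields $\C_c$ and $\C_0$. The first is mean-square continuous, and the second is centred with uncorrelated values at distinct points. Thus
\begin{equation}\label{eq:nugget}
R(z)=R_c(z)+\mathbf{1}_{\{z=0\}}\mathsf{N},
\end{equation}
where $R_c$ is continuous and $\mathsf{N}$ is a nonnegative-definite symmetric operator commuting with $U$. If $\C$ takes values in a closed convex set, then so does $\C_c$.

For $\B=E$, the tensor $R_c$ is given by \eqref{eq:cont}, and every pair $(R_c,\mathsf{N})$ occurs. For $\V=\R$ and $K=\mathrm{O}(d)$, the function $R_c$ is given by \eqref{eq:cont} also when $\B$ is a ball.
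\end{theorem}

In particular, the continuous part of an elasticity field inherits its ellipticity bounds. For $K=\mathrm{O}(3)$ in the triclinic class we have $U=2U^{0g}\oplus2U^{2g}\oplus U^{4g}$. By Schur's lemma,
\[
\mathsf{N}=N_0\oplus(N_2\otimes I_5)\oplus n_4I_9,
\]
where $N_0$ and $N_2$ are nonnegative-definite symmetric $2\times2$ matrices and $n_4\geq0$. Dropping all regularity assumptions therefore adds exactly seven real parameters. In the isotropic class only the three entries of $N_0$ remain.

\subsection{The monoclinic and transverse isotropic classes}

\begin{theorem}[Only uncorrelated fibres can appear]\label{th:4}
Let $d=3$ and let $K^0$ be the group of rotations about the vertical axis. A homogeneous and isotropic field on any body is the sum of two uncorrelated homogeneous and isotropic fields $\C_c$ and $\C_0$. The first is continuous along the horizontal plane. The second is centred, and its values on distinct vertical lines are uncorrelated. If $\C$ is continuous along the vertical axis, then $\C_c$ is mean-square continuous.

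For $\B=E$, $K=\mathrm{O}(2)\times Z^c_2$ and trivial $U$, as in the transverse isotropic class, the general correlation tensor is
\[
R(z)=\int_{[0,\infty]\times b\R}J_0\Bigl(\lambda\sqrt{z_1^2+z_2^2}\Bigr)\RE\chi(z_3)\,f(\lambda,\chi)\,\mathrm{d}\Phi(\lambda,\chi).
\]
Here $\Phi$ is a finite Radon measure, and $f$ is a measurable function whose values are real symmetric nonnegative-definite operators of unit trace. For $\lambda=\infty$ the Bessel factor means $\mathbf{1}_{\{z_1=z_2=0\}}$.
\end{theorem}

\subsection{The limits of automatic regularity}

\begin{theorem}\label{th:5}
Let $\B=E$.

\textup{(a)} If $E_0=\{0\}$, the correlation tensor of every homogeneous and isotropic field is Borel. If $E_0\neq\{0\}$, some such tensor is not Lebesgue measurable.

\textup{(b)} For every $d$ there is a bounded centred real field $\C$ whose finite-dimensional distributions are invariant under all Euclidean motions, and for which $x\mapsto\Ex[\C(-x)\C(0)\C(x)]$ is not Lebesgue measurable.
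\end{theorem}

\section{Proofs of Theorems~\ref{th:1}--\ref{th:5}}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The last assertion follows from (i) and (ii), so only (ii) remains. We use induction on $d$. Fix $W\in\mathcal{W}$ with $\C_W\neq0$. Write $Y=\C_W$ and $\varphi=\tr R_W$, and normalise so that $\varphi(0)=1$. By \eqref{eq:equiv}, $\varphi$ is $K^0$-invariant near $0$. Let $x,y\in\B$ and $z=x-y\notin E_0+W$.

The component of $z$ in the $K^0$-invariant space $(E_0+W)^{\perp}$ is nonzero, so $K^0$ does not fix it. Hence $Az\notin W$ for some $A$ in the Lie algebra of $K$. We can choose $A$ with $\exp(2\pi A)=I$, because such elements span the Lie algebra of each maximal torus, and therefore that of $K$.

Decompose $z=z_0+z_1+\dots+z_m$, where $Az_0=0$, the other terms are nonzero, and $A^2z_j=-k_j^2z_j$ with distinct positive integers $k_j$. The planes $L_j$ spanned by $z_j$ and $Az_j$ lie in the range of $A$, hence in $E_1$. Since $Az\notin W$, one of them, say $L_1$, is not contained in $W$. Thus $Y$ is wild along $L_1$. Identify $L=L_1\oplus\dots\oplus L_m$ with $\CC^m$ so that $\exp(tA)$ acts by \eqref{eq:circle}. We claim that
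\begin{equation}\label{eq:claim}
\varphi(h)\to0\quad\text{as }h=(h_1,\dots,h_m)\to0\text{ in }L,\quad h_1\neq0.
\end{equation}

Suppose that $h^{(n)}\to0$, $h^{(n)}_1\neq0$ and $|\varphi(h^{(n)})|\geq\varepsilon>0$. Along a free ultrafilter, put
\[
\varphi_{\infty}(\zeta)=\lim_n\varphi\bigl(\zeta_1h_1^{(n)},\dots,\zeta_mh_m^{(n)}\bigr),\qquad\zeta\in\CC^m.
\]
This function is invariant and positive-definite on all of $\CC^m$. Apply Lemma~\ref{le:disc} to a real Gaussian field with correlation function $\varphi$ on a small disc in $L_1$. It shows that $\varphi_{\infty}(\alpha,0)=0$ for $\alpha\neq0$.

The assumption of Lemma~\ref{le:several} is trivial for $m=1$. For $m\geq2$, the circle acts on $\CC^{m-1}$ without nonzero fixed vectors, and $2m-2<d$. The assumption then follows from the induction hypothesis, applied to Gaussian fields. Hence $\varphi_{\infty}(1,\dots,1)=0$. This contradiction proves \eqref{eq:claim}.

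Now fix $N$, and put $g_j=\exp(jtA)$ and $x_j=y+g_jz$ for $1\leq j\leq N$. For small $t>0$ these points lie in $\B$. Their differences lie in $L$ and have nonzero first coordinate. By \eqref{eq:claim},
\[
\Ex\Bigl|\frac{1}{N}\sum_{j=1}^NY(x_j)\Bigr|^2\to\frac{1}{N}\quad\text{as }t\to0.
\]
On the other hand, \eqref{eq:equiv} gives
\[
\Ex[Y(x_j)Y(y)^{\top}]=U(g_j)R_W(z)U(g_j)^{\top}\to R_W(z).
\]
By the Cauchy--Schwarz inequality, the Hilbert--Schmidt norm of $R_W(z)$ is at most $N^{-1/2}$. As $N$ is arbitrary, $R_W(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Give $E_0$ the discrete topology and $W$ the usual one. Then $E_0\oplus W$ is a locally compact abelian group with dual $\Gamma_W$. By Theorem~\ref{th:1}, $R_W$ is continuous and positive-definite on this group and vanishes outside it. The matrix form of Bochner's theorem gives a unique measure $F_W$ on $\Gamma_W$ with $R_W(z)=\int\gamma(z)\,\mathrm{d}F_W(\gamma)$. The sum $F$ of these measures is finite and satisfies \eqref{eq:main}. The conditions \eqref{eq:F} follow from \eqref{eq:equiv} and from the fact that $R_W$ is real.

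Conversely, a positive-definite function on a subgroup stays positive-definite when extended by zero. So every $F$ satisfying \eqref{eq:F} defines a real positive-definite function $R$ satisfying \eqref{eq:iso}. It is the correlation tensor of a Gaussian field.

Suppose that two different measures give the same $R$. Each of them charges only countably many spaces $\Gamma_W$. Let $D_W$ be the difference of their contributions from $\Gamma_W$, and choose $W$ of maximal dimension with $D_W\neq0$. Since $\sum_{W'}D_{W'}=0$, we have $D_W(x_0+w)=0$ for all $x_0\in E_0$ and all $w\in W$ outside countably many proper subspaces of $W$. These vectors $w$ are dense in $W$, and $D_W$ is continuous in $w$. Hence $D_W=0$, a contradiction.

Finally, apply the spectral representation of a homogeneous field on a locally compact abelian group to the restriction of $\C_W$ to each coset $y+E_0+W$. This produces the measures $Z_{W,y}$ and the expansion \eqref{eq:exp}. The measures are mutually uncorrelated because the restrictions are.
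\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Here $E_0=\{0\}$ and $\mathcal{W}=\{\{0\},E\}$. In Theorem~\ref{th:1}, put $\C_c=\mathsf{m}+\C_E$ and $\C_0=\C_{\{0\}}$. By Lemma~\ref{le:split}(b), $\C_c(x)$ is a mean-square limit of convex combinations of values of $\C$. This proves the assertion about convex sets. The case $\B=E$ is contained in Theorem~\ref{th:2}. For a ball, apply to $R_c$ the theorem of Rudin \cite{Rud}: a continuous radial function that is positive-definite on a ball extends to a continuous radial positive-definite function on $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Here $E_0$ is the vertical axis and $\mathcal{W}=\{\{0\},E_1\}$. Put $\C_c=\mathsf{m}+\C_{E_1}$ and $\C_0=\C_{\{0\}}$. The mean-square increments of $\C_c$ do not exceed those of $\C$, which proves the assertion about continuity. For the last formula use \eqref{eq:free}. The average of $\gamma(g^{-1}z)$ over $K$ is
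\[
J_0\Bigl(|p|\sqrt{z_1^2+z_2^2}\Bigr)\RE\chi(z_3)\quad\text{on }\Gamma_{E_1},\qquad
\mathbf{1}_{\{z_1=z_2=0\}}\RE\chi(z_3)\quad\text{on }\Gamma_{\{0\}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:5}]
A character that occurs in a finite linear combination of distinct characters is itself a linear combination of translates of that function. Measurable characters are continuous. So the combination is not measurable if one of its characters is discontinuous.

(a) The first statement is part of Theorem~\ref{th:1}. If $E_0\neq\{0\}$, take a discontinuous character of $E$ that is trivial on $E_1$. Its $K$-orbit is finite. Let $\varphi$ be the sum of the real parts of the characters in this orbit. Then $R=\varphi I$ is an isotropic correlation tensor that is not measurable.

(b) Fix a discontinuous character $\chi$ of $\R$. Let $\psi$ be a Haar-distributed character of the discrete group $E$, and let $\zeta$ be independent of $\psi$ and uniform on the unit circle. Put
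\[
Z(x)=\zeta\,\psi(x)\,\chi(|x|^2),\qquad\C=Z+\overline{Z}+Z^2+\overline{Z}^2.
\]
Translation by $y$ replaces $\psi$ by $\psi\,\chi(2(y,\cdot))$ and $\zeta$ by $\zeta\psi(y)\chi(|y|^2)$. This preserves their joint law, and so do orthogonal transformations.

For $x\neq0$, the mean of $Z(-x)^{i}Z(0)^{j}Z(x)^{k}$ vanishes unless $i=k$ and $j=-2i$. Hence
\[
\Ex[\C(-x)\C(0)\C(x)]=2\RE\chi(2|x|^2).
\]
If this were measurable on $E$, then the even function $\RE\chi$ would be measurable on $\R$, which it is not.
\end{proof}

\section{Conclusions}

The correlation tensors of homogeneous and isotropic fields can be described with no regularity hypothesis and with no restriction on the closed symmetry group. Plane waves are replaced by the functions in $\Gamma$. For a statistically isotropic elastic medium this adds only a nugget, so the formulae obtained under mean-square continuity are valid at every nonzero distance. The same holds for any other linear constitutive law, since the representation $U$ was arbitrary.

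On a bounded body we have proved the splitting of Theorem~\ref{th:1}. We have not claimed that its tensor-valued components extend to the whole space. Our proof on bodies uses dilations, so it does not cover curved domains such as the sphere.

\end{document}
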